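\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\ZZ{\mathbb Z}
\newcommand\FS{\mathfrak S}
\newcommand\Fp{\mathfrak p}
\newcommand\sgn{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.} }

\begin{document}
\title{Signs of the monomial coefficients of Hall-Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_{\la}(x;t)$ be the Hall-Littlewood function attached to a partition
$\la$. A conjecture of Makhlin asserts that the monomial coefficients of
$P_{\la}(x;-t)$ lie in $\ZZ_{\ge 0}[t]$ if consecutive parts of $\la$ differ
by at least $2$. We show that this is false for symmetric functions:
$P_{\la}(x;-t)$ is monomial positive if and only if $\la$ is a row or a
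column. For $\la$ with two rows, we find the exact number of variables up to
which positivity holds. In the case where $\la$ has $n$ distinct parts and
there are exactly $n$ variables, we prove that positivity forces
$\la_i - \la_j \ge 2(j-i)-1$ for all $i < j$. Under Makhlin's hypothesis we
determine the degree of each monomial coefficient in that case, and show that
its leading coefficient is positive. The conjecture in exactly $n$ variables
is not settled.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}
Let $P_{\la}(x;t)$ be the Hall-Littlewood function attached to a partition
$\la$, and write
\begin{equation*}
P_{\la}(x;-t) = \sum_{\mu} a_{\la\mu}(t)\,m_{\mu}(x)
\end{equation*}
in terms of monomial symmetric functions. Macdonald's tableau formula [M]
expresses $a_{\la\mu}(t)$ as a sum of products of factors $1-(-t)^m$. Hence
$a_{\la\mu}(t) \ge 0$ for $0 \le t \le 1$. The formula does not determine
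the signs of the coefficients of $a_{\la\mu}(t)$, since factors with even $m$
occur. A combinatorial formula for the Schur coefficients was given by
Carbonara [C], and it also involves signs.

Makhlin [MO] conjectured that all the $a_{\la\mu}(t)$ belong to
$\ZZ_{\ge 0}[t]$ when consecutive parts of $\la$ differ by at least $2$, and
Stanley conjectured in response that $P_{\la}(x;-t)$ is then Schur positive.
Both conjectures are recorded in the recent paper of Bhattacharya, Dai, Hou
and Tong [BDHT, 1.2], in the setting of symmetric functions, with the
hypothesis
\begin{equation*}
\tag{*}
\la_i - \la_{i+1} \ge 2 \quad\text{for all } i < \ell(\la),
\end{equation*}
where $\ell(\la)$ is the number of non-zero parts.

In this paper we show that the number of variables is essential in this
problem. For symmetric functions we give a complete answer (Theorem 4.2):
$P_{\la}(x;-t)$ is monomial positive if and only if $\la$ is a row or a
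column. Thus the conclusion fails for every partition with at least two parts
which satisfies (*), and no larger bound in (*) can repair it. For
$\la = (a,b)$ with $a > b \ge 1$, monomial positivity and Schur positivity in
$n$ variables are both equivalent to $n \le a$ (Theorem 3.4). The general
case is reduced to two-row partitions and hooks by a product formula for the
$a_{\la\mu}(t)$. This formula extends the factorization of weight
multiplicities along Levi subgroups (see [BZ]); a rule for the removal of the
first row is also found in [BDHT, \S 4].

The conjecture can also be read as a statement on
$P_{\la}(x_1, \dots, x_n;-t)$, where $\la = (\la_1, \dots, \la_n)$ and all
the $n-1$ differences are at least $2$. This may well be the reading intended
in [MO]. The counterexamples above do not apply to it, and \emph{we neither
prove nor disprove the conjecture in this form}. We obtain two results on it,
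valid for all $n$. First, its hypothesis is nearly necessary: if the parts of
$\la$ are distinct, monomial positivity implies that
$\la_i - \la_j \ge 2(j-i)-1$ for all $i < j$ (Theorem 5.4). Secondly, under
its hypothesis every non-zero $a_{\la\mu}(t)$ has a positive leading
coefficient, and we give formulas for this coefficient and for the degree
(Theorem 6.3). The counterexamples in Sections 3 and 5 all come from negative
leading coefficients, so this obstruction does not occur there.

\par\bigskip\noindent
{\bf Notation}
\par
We put $u = 1+t$. The coefficient of a monomial $M$ in a series $F$ is
denoted by $[M]F$. A polynomial in $t$ is called positive if it belongs to
$\ZZ_{\ge 0}[t]$. A symmetric function or a symmetric polynomial is called
monomial positive (resp. Schur positive) if all its coefficients with respect
to the $m_{\mu}$ (resp. the $s_{\mu}$) are positive. Schur positivity implies
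monomial positivity.

\par\bigskip\noindent
{\bf Table of contents}
\par\medskip\noindent
0. Introduction \\
1. Recollection of Hall-Littlewood functions \\
2. Product formula for monomial coefficients \\
3. Partitions with two rows \\
4. Classification theorem \\
5. A necessary condition for distinct parts \\
6. Degrees and leading coefficients

\section{Recollection of Hall-Littlewood functions}
\para
From now on $P_{\la}$ stands for $P_{\la}(x;-t)$, and all the formulas
quoted from [M] are written with $t$ replaced by $-t$. Let
$\la = (\la_1 \ge \cdots \ge \la_n \ge 0)$. By [M, III (2.2)],
\begin{equation*}
\tag{1.1.1}
P_{\la}(x_1, \dots, x_n) = \sum_{\kappa} x^{\kappa}
   \prod_{\kappa_i > \kappa_j}\frac{x_i + tx_j}{x_i - x_j},
\end{equation*}
where $\kappa$ runs over the distinct rearrangements of $\la$. For any
$\mu \in \ZZ^n$ we put $a_{\la\mu} = [x^{\mu}]P_{\la}$. This is not changed
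by permuting the entries of $\mu$, or by adding zeros at the end of both
$\la$ and $\mu$. We have $a_{\la\la} = 1$.

\para
Define symmetric functions $q_r$ and polynomials $f_k \in \ZZ[t]$ by
\begin{equation*}
Q(z) = \sum_{r \ge 0}q_rz^r = \prod_i\frac{1+tx_iz}{1-x_iz}, \qquad
f(z) = \sum_{k \ge 0}f_kz^k = \frac{1-z}{1+tz}.
\end{equation*}
For $a \ge b \ge 1$, put
\begin{equation*}
\tag{1.2.1}
Q_{(a,b)} = [z_1^az_2^b]\,f(z_2/z_1)Q(z_1)Q(z_2)
          = \sum_{k=0}^b f_kq_{a+k}q_{b-k}.
\end{equation*}
Then by [M, III (2.11), (2.12), (2.15)],
\begin{equation*}
\tag{1.2.2}
Q_{(a,b)} = \begin{cases}
   u^2P_{(a,b)}       &\quad\text{if } a > b, \\
   u^2(1-t)P_{(a,a)}  &\quad\text{if } a = b.
 \end{cases}
\end{equation*}

\para
The Cauchy identities give
\begin{equation*}
\tag{1.3.1}
Q(z_1)Q(z_2) = \sum_{\gamma}s_{\gamma}(x)S_{\gamma}, \qquad
S_{\gamma} = \sum_{\kappa}s_{\kappa}(z_1,z_2)\,s_{\gamma'/\kappa'}(tz_1,tz_2).
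\end{equation*}
Here $S_{\gamma}$ is a hook Schur function in the sense of Berele and Regev
[BR]. It vanishes if $\gamma_3 > 2$. If $\gamma_2 \ge 2 \ge \gamma_3$, their
factorization theorem (see also [M, I.3, Example 23]) states that
\begin{equation*}
\tag{1.3.2}
S_{\gamma} = s_{\xi}(z_1,z_2)\,s_{\eta}(tz_1,tz_2)
             \prod_{i,j = 1}^2(z_i + tz_j),
\end{equation*}
where $\xi = (\gamma_1-2, \gamma_2-2)$ and
$\eta = (\gamma'_1-2, \gamma'_2-2)$.

\para
We need the tableau formula [M, III (5.11$'$)] only for standard tableaux.
Let $T$ be a standard tableau of shape $\la$. Suppose that the letter $k$ lies
in the column $j+1 \ge 2$, and let $m(k)$ be the number of rows of length $j$
in the subtableau formed by $1, \dots, k-1$. Then
\begin{equation*}
\tag{1.4.1}
a_{\la, (1^{|\la|})} = \sum_T\prod_k\bigl(1-(-t)^{m(k)}\bigr),
\end{equation*}
where $k$ runs over the letters outside the first column of $T$.

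\section{Product formula for monomial coefficients}
\para
Fix $1 \le k < n$. For $\mu \in \ZZ^n$, we write
$\mu^{[1]} = (\mu_1, \dots, \mu_k)$ and
$\mu^{[2]} = (\mu_{k+1}, \dots, \mu_n)$. The sum of the entries of $\mu$ is
denoted by $|\mu|$.

\begin{prop}
Let $\la = (\la_1 \ge \cdots \ge \la_n \ge 0)$ and $\mu \in \ZZ^n$. If
$|\la^{[1]}| = |\mu^{[1]}|$, then
\begin{equation*}
a_{\la\mu} = a_{\la^{[1]}\mu^{[1]}}\cdot a_{\la^{[2]}\mu^{[2]}}.
\end{equation*}
\end{prop}
\begin{proof}
In (1.1.1), replace $x_i$ by $yx_i$ for $i \le k$, divide by
$y^{|\la^{[1]}|}$, and let $y \to \infty$. The factor
$(x_i+tx_j)/(x_i-x_j)$ tends to $1$ if $i \le k < j$, tends to $-t$ if
$j \le k < i$, and does not depend on $y$ otherwise. Hence only the terms with
$|\kappa^{[1]}| = |\la^{[1]}|$ survive. This equality means that
$\kappa^{[1]}$ and $\kappa^{[2]}$ are rearrangements of $\la^{[1]}$ and
$\la^{[2]}$. For such $\kappa$ there is no pair $j \le k < i$ with
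$\kappa_i > \kappa_j$. So the limit is
\begin{equation*}
P_{\la^{[1]}}(x_1, \dots, x_k)\,P_{\la^{[2]}}(x_{k+1}, \dots, x_n).
\end{equation*}
The limit is also the part of $P_{\la}$ of degree $|\la^{[1]}|$ in
$x_1, \dots, x_k$. The proposition follows.
\end{proof}

By applying the proposition at most twice, and by using
$a_{\kappa\kappa} = 1$ for the outer factors, we obtain the following.

\begin{cor}
Assume that $P_{\la}$ is monomial positive in $n$ variables. Then
$P_{(\la_i, \dots, \la_j)}$ is monomial positive in $j-i+1$ variables for any
$1 \le i \le j \le n$.
\end{cor}

\section{Partitions with two rows}
\para
In this section $\la = (a,b)$ with $a \ge b \ge 1$. Put $z = z_2/z_1$. For
$m \ge 1$, the coefficient of $x_i^m$ in the factor of $Q(z_1)Q(z_2)$
belonging to $x_i$ is $uz_1^m\psi_m(z)$, where
\begin{equation*}
\psi_m(z) = 1 + u(z + \cdots + z^{m-1}) + z^m
          = \frac{1+tz - z^m(t+z)}{1-z}.
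\end{equation*}
In particular $\psi_1 = 1+z$. Let $\mu = (c,1^d)$ with $c \ge 1$ and
$c+d = a+b$. Then (1.2.1) implies that
\begin{equation*}
\tag{3.1.1}
[x^{\mu}]\,Q_{(a,b)} = u^{d+1}\,[z^b]\,(1+z)^d
      \Bigl(1 - z^c\,\frac{t+z}{1+tz}\Bigr).
\end{equation*}

\begin{lem}
We have
\begin{alignat*}{2}
a_{(a,b),(b,1^a)} &= u^{a-1}\Bigl(\binom{a}{b} - t\Bigr)
     &\qquad &(a > b \ge 1), \\
a_{(a,a),(a-1,1^{a+1})} &= u^a(a-t) & &(a \ge 2).
\end{alignat*}
\end{lem}
\begin{proof}
For $c = b$, $d = a$, the right hand side of (3.1.1) is
$u^{a+1}\bigl(\binom{a}{b} - t\bigr)$. For $b = a$, $c = a-1$, $d = a+1$, it
is
\begin{equation*}
u^{a+2}\bigl\{(a+1) - \bigl((a+1)t + 1 - t^2\bigr)\bigr\}
   = u^{a+2}(1-t)(a-t).
\end{equation*}
Now apply (1.2.2).
\end{proof}

Next we consider the Schur coefficients. Let $c_{\gamma}$ be the coefficient
of $s_{\gamma}$ in $P_{(a,b)}$.

\begin{lem}
\begin{enumerate}
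\item[(i)] If $\gamma$ is not a hook, then $c_{\gamma}$ is positive.
\item[(ii)] Let $\gamma = (c,1^d)$ with $c+d = a+b$. Assume that $d \le a-1$
if $a > b$, and that $d \le a$ if $a = b$. Then $c_{\gamma} = t^{d-1}$ if
$d \ge b$, and $c_{\gamma} = 0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
First we show (i). By (1.2.1) and (1.3.1), the coefficient of $s_{\gamma}$ in
$Q_{(a,b)}$ is $[z_1^az_2^b]f(z_2/z_1)S_{\gamma}$. So we may assume that
$\gamma_2 \ge 2 \ge \gamma_3$. In the notation of (1.3.2), write
\begin{equation*}
(z_1-z_2)\,s_{\xi}(z_1,z_2)\,s_{\eta}(z_1,z_2) = \sum_{i,j}A_{i,j}z_1^iz_2^j.
\end{equation*}
Then $A_{i,j} = -A_{j,i}$, and $A_{i,j} \ge 0$ for $i \ge j$ since
$s_{\xi}s_{\eta}$ is Schur positive. We have
\begin{equation*}
f(z_2/z_1)\prod_{i,j}(z_i+tz_j) = u^2z_1z_2(z_1-z_2)(z_2+tz_1).
\end{equation*}
Hence the coefficient of $s_{\gamma}$ in $Q_{(a,b)}$ is
\begin{equation*}
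u^2t^{|\eta|}(A_{a-1,b-2} + tA_{a-2,b-1}).
\end{equation*}
If $a > b$, both $A_{a-1,b-2}$ and $A_{a-2,b-1}$ are non-negative. If $a = b$,
the expression is equal to $u^2(1-t)t^{|\eta|}A_{a-1,a-2}$. Thus (i) follows
from (1.2.2).

Next we show (ii). Let $\varepsilon$ be the specialization of symmetric
functions defined by $\sum_r\varepsilon(h_r)z^r = (1+vz)/(1-z)$, where $v$ is
an indeterminate. It maps $s_{(c,1^d)}$ to $(1+v)v^d$, and $s_{\gamma}$ to $0$
if $\gamma_2 \ge 2$. We have
\begin{equation*}
\varepsilon(Q(z)) = \frac{(1+vz)(1+tz)}{(1-z)(1-tvz)}
     = 1 + \frac{u(1+v)z}{(1-z)(1-tvz)},
\end{equation*}
and so $\varepsilon(q_r) = u(1+v)(1-(tv)^r)/(1-tv)$ for $r \ge 1$.
Substituting this for $q_{a+k}$ in (1.2.1), we get
\begin{equation*}
\varepsilon(Q_{(a,b)}) = \frac{u(1+v)}{1-tv}\,[z^b]\,
    \varepsilon(Q(z))\bigl(f(z) - (tv)^af(tvz)\bigr).
\end{equation*}
Here $\varepsilon(Q(z))f(z) = (1+vz)/(1-tvz)$, in which the coefficient of
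$z^b$ is $ut^{b-1}v^b$. Modulo $v$, the series $\varepsilon(Q(z))f(tvz)$ is
equal to $(1+tz)/(1-z)$, in which the coefficient of $z^b$ is $u$. It follows
that
\begin{equation*}
\tag{3.3.1}
\frac{\varepsilon(Q_{(a,b)})}{1+v} \equiv
    u^2\,\frac{t^{b-1}v^b - t^av^a}{1-tv} \mod v^{a+1}.
\end{equation*}
The coefficient of $v^d$ on the left hand side is the coefficient of
$s_{(c,1^d)}$ in $Q_{(a,b)}$. By (3.3.1) it is $0$ for $d < b$, it is
$u^2t^{d-1}$ for $b \le d < a$, and it is $u^2(1-t)t^{a-1}$ for $d = a$. In
view of (1.2.2), this proves (ii).
\end{proof}

\begin{thm}
Let $a \ge b \ge 1$ with $a \ge 2$. Put $n_0 = a$ if $a > b$, and
$n_0 = a+1$ if $a = b$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $P_{(a,b)}(x_1, \dots, x_n;-t)$ is Schur positive.
\item[(ii)] $P_{(a,b)}(x_1, \dots, x_n;-t)$ is monomial positive.
\item[(iii)] $n \le n_0$.
\end{enumerate}
\end{thm}
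\begin{proof}
It is clear that (i) implies (ii). Lemma 3.2 gives a monomial in $n_0+1$
variables whose coefficient has leading coefficient $-1$. Hence (ii) implies
(iii). In $n$ variables only the $s_{\gamma}$ with $\ell(\gamma) \le n$ are
non-zero, so (iii) implies (i) by Lemma 3.3.
\end{proof}

\section{Classification theorem}
Besides the partitions with two rows, we need to treat the hooks.

\begin{lem}
Let $\la = (c,1^m)$ with $c \ge 2$ and $m \ge 1$. The coefficients of
$t^{c+m-1}$ and $t^{c+m-2}$ in $a_{\la,(1^{c+m})}$ are $(-1)^m$ and
$(-1)^{m+1}$, respectively. In particular, $P_{\la}$ is not monomial positive
in $c+m$ variables.
\end{lem}
\begin{proof}
Let $1 \le j \le m+1$. There are $\binom{c+m-1-j}{c-2}$ standard tableaux of
shape $\la$ whose second column consists of the letter $j+1$. In (1.4.1) this
letter contributes $1-(-t)^j$, and each of the $c-2$ letters to its right
contributes $u$. Hence
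\begin{equation*}
a_{\la,(1^{c+m})} = u^{c-2}\sum_{j=1}^{m+1}\binom{c+m-1-j}{c-2}
     \bigl(1-(-t)^j\bigr).
\end{equation*}
The two highest terms of the sum are $(-1)^m(t^{m+1} - (c-1)t^m)$. Multiplying
by $u^{c-2}$, we obtain the lemma.
\end{proof}

\begin{thm}
For a non-empty partition $\la$, the following are equivalent.
\begin{enumerate}
\item[(i)] The symmetric function $P_{\la}(x;-t)$ is Schur positive.
\item[(ii)] The symmetric function $P_{\la}(x;-t)$ is monomial positive.
\item[(iii)] $\la$ is a row or a column.
\end{enumerate}
\end{thm}
\begin{proof}
We have $P_{(1^r)} = e_r$ and
\begin{equation*}
P_{(r)} = u^{-1}q_r = u^{-1}\sum_{k=0}^r t^kh_{r-k}e_k
        = \sum_{k=0}^{r-1}t^ks_{(r-k,1^k)}.
\end{equation*}
So (iii) implies (i), and (i) implies (ii).

Assume (ii), and suppose that $\ell = \ell(\la) \ge 2$ and $\la_1 \ge 2$.
Applying Corollary 2.3 with $j = n$ for all large $n$, we see that the
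symmetric function $P_{(\la_i, \dots, \la_{\ell})}$ is monomial positive for
every $i$. If $\la_{\ell-1} \ge 2$, the choice $i = \ell-1$ contradicts
Theorem 3.4. If $\la_{\ell-1} = 1$, let $i$ be the largest index with
$\la_i \ge 2$. Then $(\la_i, \dots, \la_{\ell})$ is a hook as in Lemma 4.1,
and again we have a contradiction. Hence (ii) implies (iii).
\end{proof}

Proposition 2.2 and Lemma 3.2 give an explicit bad coefficient for the
partitions in Makhlin's conjecture.

\begin{cor}
Assume that $\la$ satisfies {\rm (*)} and that $\ell = \ell(\la) \ge 2$. Put
$a = \la_{\ell-1}$, $b = \la_{\ell}$ and
$\mu = (\la_1, \dots, \la_{\ell-2}, b, 1^a)$. Then
\begin{equation*}
a_{\la\mu} = (1+t)^{a-1}\Bigl(\binom{a}{b} - t\Bigr).
\end{equation*}
Hence $P_{\la}(x_1, \dots, x_n;-t)$ is not monomial positive if
$n \ge \la_{\ell-1} + \ell - 1$.
\end{cor}

For example, if the last two parts of $\la$ are $3, 1$, then positivity
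already fails in $\ell+2$ variables.

\section{A necessary condition for distinct parts}
\para
In the rest of the paper there are exactly $n$ variables, and
$\la_1 > \cdots > \la_n \ge 0$. Put $N = n(n-1)/2$ and
$2\rho = (n-1, n-3, \dots, 1-n)$. For a Laurent polynomial $g$, define
\begin{equation*}
\pi(g) = \sum_{w \in \FS_n}w\Bigl(g\prod_{i<j}\frac{1}{1-x_j/x_i}\Bigr).
\end{equation*}
The following properties are standard consequences of the bialternant formula
for Schur functions. Here $\gamma \in \ZZ^n$, and Schur functions are indexed
by weakly decreasing vectors in $\ZZ^n$.

\par\medskip\noindent
(5.1.1) \ $\pi(x^{\gamma})$ is either $0$ or $\pm s_{\kappa}$, where the
sequence $(\kappa_i - i)$ is a rearrangement of $(\gamma_i - i)$.

\par\medskip\noindent
(5.1.2) \ If $g$ is symmetric in $x_k$ and $x_{k+1}$, then
$\pi(x^{\gamma}g)$ changes its sign when $(\gamma_k, \gamma_{k+1})$ is
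replaced by $(\gamma_{k+1}-1, \gamma_k+1)$.

\par\medskip\noindent
(5.1.3) \ The coefficient of $s_0 = 1$ in the Schur expansion of $\pi(g)$ is
the constant term of $g\prod_{i<j}(1-x_i/x_j)$.

\par\medskip
Put $v = t^{-1}$ and $\nu = \la - 2\rho$. Then (1.1.1) can be written as
\begin{equation*}
\tag{5.1.4}
P_{\la} = t^N\Phi_{\nu}, \qquad
\Phi_{\nu} = \pi\Bigl(x^{\nu}\prod_{i<j}(1+vx_i/x_j)\Bigr).
\end{equation*}
We define $\Phi_{\nu}$ by the same formula for any $\nu \in \ZZ^n$. Let
$\theta = (1,0, \dots, 0,-1)$.

\begin{lem}
Assume that $n \ge 3$. If $v^ds_{\kappa}$ occurs in the Schur expansion of
$\Phi_{-\theta}$, then $d \ge n - \kappa_n - 2$.
\end{lem}
\begin{proof}
For $2 \le k \le n$, put
\begin{equation*}
E_k = \prod_{j=k}^n\prod_{i<j}(1+vx_i/x_j).
\end{equation*}
This is symmetric in $x_1, \dots, x_{k-1}$. For $1 \le k \le n-1$, we say
that a monomial $v^dx^{\gamma}$ is of level $k$ if $\gamma_i = 0$ for $i > k$,
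$\gamma_k \le -1$, and
\begin{equation*}
\tag{5.2.1}
d \ge i - \gamma_i - 2
\end{equation*}
for all $i \le k$. Such a monomial satisfies $d \ge k-1$. We claim that

\par\medskip\noindent
(5.2.2) \ For each $1 \le k \le n-1$, $\Phi_{-\theta}$ is an integral linear
combination of elements $\pi(Mx_nE_{k+1})$ with $M$ of level $k$.

\par\medskip
For $k = 1$ we take $M = x_1^{-1}$. Let $k \le n-2$, and let
$M = v^dx^{\gamma}$ be of level $k$. We write
\begin{equation*}
E_{k+1} = \prod_{i \le k}(1+vx_i/x_{k+1})\cdot E_{k+2}
\end{equation*}
and expand the first product. A term of degree $r \ge 1$ in $v$ changes $d$
to $d+r$ and $\gamma_{k+1}$ to $-r$, and it does not decrease
$\gamma_1, \dots, \gamma_k$. Since $d + r \ge (k+1)+r-2$, the resulting
monomial is of level $k+1$.

There remains the term $\pi(Mx_nE_{k+2})$. Put $m = -\gamma_k$. Since
$k+1 < n$, the element $x_nE_{k+2}$ is symmetric in $x_k$ and $x_{k+1}$. By
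(5.1.2), the term changes its sign if we replace
$(\gamma_k,\gamma_{k+1}) = (-m,0)$ by $(-1,1-m)$. If $m = 1$, it is therefore
zero. If $m \ge 2$, the new monomial is of level $k+1$, because the
conditions (5.2.1) for $i = k, k+1$ become $d \ge k-1$ and $d \ge k+m-2$.
This proves (5.2.2).

Now let $M$ be of level $n-1$, so that its degree in $v$ is at least $n-2$.
A monomial $v^dx^{\gamma}$ in $Mx_nE_n$ which comes from a term of degree $r$
in $E_n$ has $\gamma_n = 1-r$ and $d \ge n-2+r$. Hence it satisfies (5.2.1)
for all $i \le n$. If $\pi(x^{\gamma}) = \pm s_{\kappa}$, then
$n - \kappa_n = i - \gamma_i$ for some $i$ by (5.1.1). The lemma follows.
\end{proof}

\begin{prop}
Assume that $n \ge 3$ and that the differences $\la_i - \la_{i+1}$ are
$1,2, \dots, 2,1$, where $2$ occurs $n-3$ times. Then
\begin{equation*}
P_{\la} = -t^{N-n+2}(x_1\cdots x_n)^{|\la|/n}
        + (\text{terms of lower degree in } t).
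\end{equation*}
\end{prop}
\begin{proof}
We have $\nu = (c, \dots, c) - \theta$ with $c = |\la|/n$. By (5.1.4), it is
enough to show that $\Phi_{-\theta} \equiv -v^{n-2}$ modulo $v^{n-1}$. If
$s_{\kappa}$ occurs in $\Phi_{-\theta}$, then $|\kappa| = 0$. So either
$\kappa = 0$ or $\kappa_n \le -1$. In the latter case the coefficient of
$s_{\kappa}$ is divisible by $v^{n-1}$, by Lemma 5.2.

By (5.1.3), the coefficient of $s_0$ is
\begin{equation*}
[x_1/x_n]\prod_{i<j}\bigl(1 + (v-1)x_i/x_j - v(x_i/x_j)^2\bigr).
\end{equation*}
As a monomial in the variables $x_k/x_{k+1}$, the element $x_1/x_n$ is square
free. Hence the contributions correspond to the chains
$1 = i_0 < i_1 < \cdots < i_r = n$, and their sum is
\begin{equation*}
\sum_{r=1}^{n-1}\binom{n-2}{r-1}(v-1)^r = (v-1)v^{n-2}.
\end{equation*}
The proposition is proved.
\end{proof}

\begin{thm}
Let $\la_1 > \cdots > \la_n \ge 0$. If $P_{\la}(x_1, \dots, x_n;-t)$ is
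monomial positive, then
\begin{equation*}
\tag{5.4.1}
\la_i - \la_j \ge 2(j-i) - 1 \quad\text{for all } i < j.
\end{equation*}
\end{thm}
\begin{proof}
The condition (5.4.1) means that $\nu_i - \nu_j \ge -1$ for all $i < j$.
Suppose that it fails, and choose $i < j$ such that $\nu_i - \nu_j \le -2$
with $j-i$ minimal. Since the parts of $\la$ are distinct, $j-i \ge 2$. For
$i < k < j$, both $\nu_i - \nu_k$ and $\nu_k - \nu_j$ are at least $-1$, and
their sum is at most $-2$. Hence both are equal to $-1$. This shows that the
differences of $(\la_i, \dots, \la_j)$ are $1,2, \dots, 2,1$. Now
Proposition 5.3 contradicts Corollary 2.3.
\end{proof}

\par\medskip\noindent
\textbf{Remark 5.5.} For $n = 3$ the converse of Theorem 5.4 holds. This
follows from Theorem 3.4 after dividing by $(x_1x_2x_3)^{\la_3}$. The
inequalities $\nu_i - \nu_j \ge -1$ also appear in Broer's criterion [B] for
the vanishing of the higher cohomology of line bundles on the cotangent bundle
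of the flag variety. We do not know whether (5.4.1) is sufficient for all $n$.
If it is, Makhlin's conjecture in $n$ variables follows.

\section{Degrees and leading coefficients}
\para
We now assume that $\la_i - \la_{i+1} \ge 2$ for all $i < n$, that is,
$\nu = \la - 2\rho$ is dominant. Let $R^+$ be the set of positive roots of
$GL_n$, and let $\alpha_1, \dots, \alpha_{n-1}$ be the simple roots. Let
$\Gamma$ be the monoid generated by $R^+$. The support of $\beta \in \Gamma$
is the set of $k$ such that $\alpha_k$ occurs in $\beta$. We denote by $\Fp$
Kostant's partition function, which vanishes outside $\Gamma$. For any
$\kappa \in \ZZ^n$, put $K_{\nu\kappa} = [x^{\kappa}]s_{\nu} \ge 0$.
Kostant's formula [K] states that
\begin{equation*}
\tag{6.1.1}
K_{\nu,\nu-\beta} = \sum_{w \in \FS_n}\sgn(w)\,\Fp(\beta - \delta_w),
\qquad \delta_w = \nu+\rho - w(\nu+\rho).
\end{equation*}
Since $\nu+\rho$ is strictly decreasing, $\delta_w$ lies in $\Gamma$, and its
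support consists of those $k$ for which $w$ does not preserve
$\{1, \dots, k\}$.

Fix a dominant $\mu \in \ZZ^n$. For $S \subseteq R^+$, put
\begin{equation*}
\sigma_S = \sum_{\alpha \in S}\alpha, \qquad
\beta_S = \nu + \sigma_S - \mu.
\end{equation*}
We call $S$ admissible if $\beta_S \in \Gamma$. Admissible sets exist if and
only if $\la - \mu \in \Gamma$. In that case, let $j(\la,\mu)$ be the least
cardinality of an admissible set, and let $\mathcal M(\la,\mu)$ be the
collection of admissible sets of this cardinality.

Put $I(w) = \{\alpha \in R^+ \mid w^{-1}\alpha < 0\}$. The set $wR^+$ is
obtained from $R^+$ by changing the signs of the roots in $I(w)$, and the sum
of these roots is $\rho - w\rho$. Hence
\begin{equation*}
\Phi_{\nu} = \prod_{\alpha \in R^+}\frac{1}{1-x^{-\alpha}}
   \sum_{w \in \FS_n}\sgn(w)\,x^{\nu-\delta_w}
   \sum_{S \subseteq R^+}v^{|S|}x^{\sigma_S - 2\sigma_{S \cap I(w)}}.
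\end{equation*}
By (5.1.4), it follows that
\begin{equation*}
\tag{6.1.2}
a_{\la\mu} = \sum_{S \subseteq R^+}t^{N-|S|}B_S, \qquad
B_S = \sum_{w \in \FS_n}\sgn(w)\,
   \Fp(\beta_S - \delta_w - 2\sigma_{S \cap I(w)}).
\end{equation*}

\begin{lem}
\begin{enumerate}
\item[(i)] If $S$ is not admissible, then $B_S = 0$.
\item[(ii)] If $S \in \mathcal M(\la,\mu)$, then
$B_S = K_{\nu,\mu-\sigma_S}$.
\item[(iii)] If $\la - \mu \in \Gamma$, there exists
$S \in \mathcal M(\la,\mu)$ such that $K_{\nu,\mu-\sigma_S} > 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) holds since $\delta_w + 2\sigma_{S \cap I(w)} \in \Gamma$.

We show (ii). Let $J$ be the support of $\beta_S$, and let $\FS_J$ be the
subgroup generated by the transpositions $(k,k+1)$ with $k \in J$. We note
that

\par\medskip\noindent
(6.2.1) \ No root in $S$ has its support contained in $J$.

\par\medskip\noindent
Indeed, such a root $\alpha$ is a sum of distinct simple roots, so it would
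satisfy $\beta_S - \alpha \in \Gamma$. Then $S \setminus \{\alpha\}$ would be
admissible, contrary to the minimality of $|S|$.

If $w \in \FS_J$, every root in $I(w)$ has its support in $J$, and so
$S \cap I(w) = \emptyset$ by (6.2.1). If $w \notin \FS_J$, the support of
$\delta_w$ is not contained in $J$. Then the term for $w$ vanishes in
(6.1.2), and also in (6.1.1) with $\beta = \beta_S$. Thus the two sums agree
term by term. Since $\nu - \beta_S = \mu - \sigma_S$, we obtain (ii).

For (iii), choose $S \in \mathcal M(\la,\mu)$ such that the height of
$\beta_S$ is minimal, and put $\kappa = \nu - \beta_S = \mu - \sigma_S$.
Since $\nu - \kappa \in \Gamma$, it is enough to show that $\kappa$ is
dominant. If $k \notin J$, then $\langle\beta_S,\alpha_k\rangle \le 0$, and
hence $\langle\kappa,\alpha_k\rangle \ge 0$. Let $k \in J$, and suppose that
$\langle\kappa,\alpha_k\rangle < 0$. Then
$\langle\sigma_S,\alpha_k\rangle > 0$, as $\mu$ is dominant. By (6.2.1) we
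have $\alpha_k \notin S$. The map $\alpha \mapsto \alpha - \alpha_k$ is a
bijection from the positive roots with $\langle\alpha,\alpha_k\rangle = 1$ to
those with $\langle\alpha,\alpha_k\rangle = -1$. Hence there is
$\alpha \in S$ such that $\alpha - \alpha_k \in R^+ \setminus S$. Let $S'$ be
obtained from $S$ by replacing $\alpha$ by $\alpha - \alpha_k$. Then
$|S'| = |S|$ and $\beta_{S'} = \beta_S - \alpha_k \in \Gamma$. This
contradicts the choice of $S$, and (iii) is proved.
\end{proof}

Lemma 6.2 and (6.1.2) now give the following theorem.

\begin{thm}
Let $\la = (\la_1, \dots, \la_n)$ be a partition with
$\la_i - \la_{i+1} \ge 2$ for all $i < n$, and let $\mu \in \ZZ^n$ be
dominant. If $\la - \mu \notin \Gamma$, then $a_{\la\mu} = 0$. Otherwise
$a_{\la\mu}(t)$ has degree $N - j(\la,\mu)$, and its leading coefficient is
the strictly positive integer
\begin{equation*}
\sum_{S \in \mathcal M(\la,\mu)}K_{\la-2\rho,\ \mu-\sigma_S}.
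\end{equation*}
\end{thm}

\par\medskip\noindent
\textbf{Example 6.4.} Let $\la = (4,2,0)$, so that $N = 3$ and
$\nu = (2,2,2)$. For $\mu = (4,1,1)$, $(3,2,1)$, $(2,2,2)$, the collection
$\mathcal M(\la,\mu)$ consists of the single set $\{\alpha_1,\theta\}$,
$\{\theta\}$, $\emptyset$, respectively. The corresponding coefficients
$a_{\la\mu}$ are
\begin{equation*}
1+t, \qquad (1+t)(2+t), \qquad (1+t)(3+t+t^2).
\end{equation*}
By contrast, $\la = (4,3,1,0)$ has the differences $1,2,1$, and
$a_{\la,(2,2,2,2)} = (1+t)^2(7-t^2)$, in agreement with Proposition 5.3.

\begin{thebibliography}{BDHT}
\bibitem[BR]{BR} A. Berele and A. Regev, Hook Young diagrams with
applications to combinatorics and to representations of Lie superalgebras,
Adv. Math. {\bf 64} (1987), 118--175.

\bibitem[BZ]{BZ} A. D. Berenstein and A. V. Zelevinsky, When is the
multiplicity of a weight equal to 1?, Funct. Anal. Appl. {\bf 24} (1990),
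259--269.

\bibitem[BDHT]{BDHT} A. Bhattacharya, Z. Dai, Q. Hou and E. Tong, Changing
parameters in Hall-Littlewood functions, preprint, arXiv:2610.41155.

\bibitem[B]{B} B. Broer, Line bundles on the cotangent bundle of the flag
variety, Invent. Math. {\bf 113} (1993), 1--20.

\bibitem[C]{C} J. O. Carbonara, A combinatorial interpretation of the inverse
$t$-Kostka matrix, Discrete Math. {\bf 193} (1998), 117--145.

\bibitem[K]{K} B. Kostant, A formula for the multiplicity of a weight, Trans.
Amer. Math. Soc. {\bf 93} (1959), 53--73.

\bibitem[M]{M} I. G. Macdonald, Symmetric functions and Hall polynomials,
second edition, Oxford University Press, 1995.

\bibitem[MO]{MO} I. Makhlin, MathOverflow question 190646, with a response by
R. P. Stanley; quoted here from [BDHT, 1.2].
\end{thebibliography}
\end{document}
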